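# Longest common subsequences over large alphabets: the limit shape and the failure of Steele's formula

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Chvátal–Sankoff constant $\gamma_k$, the asymptotic length per letter of a longest common subsequence of two uniform random words over $k$ letters. Steele proposed the formula $\gamma_k=2/(1+\sqrt k)$. It is correct for the exactly solvable model with independent matches and is known to be false for $k=2$. We prove that
$$\gamma_k=\frac{2}{1+\sqrt k}-\frac{\kappa+o(1)}{k^{3/2}},$$
where $\kappa$ is an explicit integral for the stationary Hammersley process and $3/40\le\kappa\le1$. Thus the formula fails for every large $k$. We obtain the corresponding expansion of the shape function in every direction. To do so, we couple the words with a one-parameter family of stationary boundaries, compute the defect of stationarity exactly, and evaluate the defect through a local limit at the endpoint of an optimal path.

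## 1 Introduction

### 1.1 The longest common subsequence model

Let $a=(a_i)_{i\ge1}$ and $b=(b_r)_{r\ge1}$ consist of independent uniform letters from $\{1,\dots,k\}$. The *cell* $(i,r)$ is the unit square with upper right corner $(i,r)$. It has weight $W(i,r)=\mathbf 1\{a_i=b_r\}$ and is a *match* if this weight is $1$. A *path* is a lattice path with steps $e_1$, $e_2$ and $e_1+e_2$, where diagonal steps may only cross matches.

Let $L(z,z')$ be the largest number of diagonal steps on a path from $z$ to $z'$, and put $G(z)=L(0,z)$. Then $G(u,w)$ is the length of a longest common subsequence of $a_1\cdots a_u$ and $b_1\cdots b_w$. By superadditivity, the shape function
$$g_k(s)=\lim_{n\to\infty}n^{-1}\mathbb E\,G(\lfloor sn\rfloor,n),\qquad s\ge0,$$
exists and is concave and nondecreasing. The constant $\gamma_k=g_k(1)$ was introduced by Chvátal and Sankoff [6]. Its value is unknown for every $k\ge2$.

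If the weights are instead independent Bernoulli variables with mean $p=1/k$, one obtains the *Bernoulli matching model*. Seppäläinen [16] computed its shape function, which for $1/k\le s\le k$ is
$$g_k^{\rm B}(s)=\frac{2\sqrt{sk}-s-1}{k-1},\qquad g^{\rm B}_k(1)=\frac2{1+\sqrt k}. \tag{1.1}$$
Steele conjectured the last value for $\gamma_k$ itself; see [4, Section 2.3]. We find the first term at which the two models differ as $k\to\infty$.

Section 2 reduces the problem to one estimate. Section 3 controls the optimal paths. Sections 4 and 5 localize and evaluate the quantity to be estimated. Section 6 identifies its limit and shows that the limit is positive.

### 1.2 Bernoulli matching and its stationary versions

Name the corners of a cell $sw,se,nw,ne$. Then
$$G(ne)=\max\{G(nw),G(se),G(sw)+W\}.$$
So $G$ is a *field*, by which we mean a function whose increments along $e_1$, $e_2$ and $e_1+e_2$ all lie in $\{0,1\}$. For a given field, a cell is

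- *empty* if its four corner values agree;
- a *creation* if $ne$ is higher than the other three corners;
- an *annihilation* if $sw$ is lower than the other three corners.

Creations are matches and empty cells are not. On all other cells the recursion ignores $W$.

Define *dual weights* by $W^*=1$ on annihilations and $W^*=0$ on empty cells, with fresh Bernoulli($p$) values elsewhere. A field on a rectangle is recovered from its top and right sides through
$$G(sw)=\min\{G(nw),G(se),G(ne)-W^*\}. \tag{1.2}$$
Let $\Delta$ be the number of creations minus the number of annihilations. It equals $G(ne)-G(nw)-G(se)+G(sw)$ for the corners of the whole rectangle. Suppose the weights are independent and the bottom and left sides are given. Then each pair $(G,W^*)$ that satisfies (1.2) and has these sides has probability
$$p^{\Delta}\prod_{\rm cells}p^{W^*}(1-p)^{1-W^*}. \tag{1.3}$$

For $\rho\in(0,1)$ put
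$$\mu=\frac{1-\rho}{\rho},\qquad \sigma=\frac{p\mu}{1+p\mu},\qquad\text{so that }\ \rho\sigma=p(1-\rho)(1-\sigma).$$
The field is *stationary* if its bottom increments, left increments and weights are independent Bernoulli variables with means $\rho$, $\sigma$ and $p$. We recall the Burke property [3, 16].

**Lemma 1.1.** *In a stationary field, the top increments, right increments and dual weights are independent Bernoulli variables with means $\rho$, $\sigma$ and $p$. Restrictions to subrectangles are stationary. So are the restrictions of the field generated on $(-\infty,0]\times[0,r]$ by Bernoulli($\rho$) bottom increments alone.*

*Proof.* The top side has $\Delta$ more unit increments than the bottom, and the right side has $\Delta$ more than the left. Hence $p^\Delta$ times the Bernoulli probability of the bottom and left sides equals that of the top and right sides. Now (1.3) gives the first claim, and two applications of it give the second.

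For the third, add a stationary left side at abscissa $-X$. Since $G(-X,0)\to-\infty$, it affects a fixed rectangle with probability tending to zero. ∎

### 1.3 Main results

Place independent unit-rate Poisson processes in the open quadrant and on the two positive half-axes. Let $\Lambda(z)$ be the largest number of these points on a coordinatewise nondecreasing curve from $0$ to $z$. Let $\Lambda^\circ(z)$ be the same quantity for the interior points only. Adding one interior point infinitesimally close to the origin turns $\Lambda$ into
$$\Lambda^+=\max\{\Lambda,\Lambda^\circ+1\}.$$
Let $N$ and $N'$ be two further independent unit-rate Poisson counting processes. Call $f\in\{\Lambda,\Lambda^+\}$ *balanced at* $(x,y)$ if
$$\begin{aligned}f(x,y)-f(x-u,y)&\ge N(u)\quad(0<u<x),& f(x,y)-\Lambda(0,y)&=N(x),\\ f(x,y)-f(x,y-w)&\ge N'(w)\quad(0<w<y),& f(x,y)-\Lambda(x,0)&=N'(y).\end{aligned}$$
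Write $\mathcal B_{x,y}$ for the event that $\Lambda$ is balanced at $(x,y)$, and $\mathcal B^+_{x,y}$ for the event that $\Lambda^+$ is. Define
$$\kappa=\int_0^\infty\!\!\int_0^\infty\big[\mathbb P(\mathcal B_{x,y})-\mathbb P(\mathcal B^+_{x,y})\big]\,dx\,dy. \tag{1.4}$$

**Theorem 1.2.** *The integral (1.4) converges absolutely and $3/40\le\kappa\le1$. For each $s>0$, as $k\to\infty$,*
$$g_k(s)=\frac{2\sqrt{sk}-s-1}{k-1}-\frac{\kappa\sqrt s+o(1)}{k^{3/2}}.$$

**Corollary 1.3.** *We have $\gamma_k=2k^{-1/2}-2k^{-1}+(2-\kappa+o(1))k^{-3/2}$. In particular, $\gamma_k<2/(1+\sqrt k)$ for all sufficiently large $k$.*

We do not obtain a closed form for $\kappa$ or an explicit threshold for $k$.

### 1.4 Literature review

Kiwi, Loebl and Matoušek [12] proved the conjecture of Sankoff and Mainville that $\gamma_k\sqrt k\to2$. This is the first of the three terms in Corollary 1.3. Lueker [14] showed by computer that $\gamma_2\le0.826280<2/(1+\sqrt2)$. Recent numerical lower bounds are in [10]. The simulations of Boutet de Monvel [4] place $\gamma_k$ slightly below $2/(1+\sqrt k)$ for $2\le k\le15$. We know of no earlier proof of this inequality for any $k>2$.

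Our starting point is Emrah's treatment [8] of corner growth models whose parameters depend on two random sequences, one for the rows and one for the columns. Following Seppäläinen, he couples the model with a one-parameter family of stationary versions and recovers the shape function by convex duality. Random words have the same row and column structure, but no explicit stationary version is known for them. We therefore borrow the stationary boundaries of Bernoulli matching and attach them at the far end of the paths.

Several other ingredients have precedents. The stationary Hammersley process and its time reversal are studied by Cator and Groeneboom [5]. Lemma 2.4 is in the spirit of Alexander [1], and the lower bound in Lemma 3.1(c) follows the block argument of [12]. Dauvergne and Zhang [7] exchange one time slab at a time against a stationary boundary, in a different problem. Martin, Sly and Zhang [15] identify the environment along geodesics in exponential last-passage percolation. Section 5 needs a limit of that kind above a non-integrable initial profile, and we prove it directly.

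### 1.5 Notation and conventions

We write $\ell=\sqrt k$ and $\lambda=\log k$. For a set $I$ of positions, $a(I)=\{a_i:i\in I\}$, and likewise for $b$. A *letter row* has weights $\mathbf 1\{a_i=b_r\}$. A *Bernoulli row* has fresh independent weights with mean $p$.

From Section 2.2 on, $k$ is large and $\rho=\tau/\ell$, with $\tau$ in a fixed compact subset of $(0,\infty)$. All estimates are uniform in $\tau$ and in the number of rows $j\le k^5$. The relation $X\lesssim Y$ means $X\le\lambda^CY$ for a constant $C$.

An event is *negligible* if its probability is $O(k^{-C})$ for every $C$. The random counts below have second moments bounded by powers of $k$, so negligible events may be ignored in their expectations.

## 2 Variational characterization of the shape function

### 2.1 The defect of stationarity

Let $\xi_1,\xi_2,\dots$ be independent Bernoulli($\rho$) variables, independent of the weights. Put $B(x)=-(\xi_1+\dots+\xi_x)$. In a model with $j$ rows, define
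$$S(x)=G(x,j)+B(x),\qquad M=M_j=\max_{x\ge0}S(x),\qquad A_h=\{x:S(x)\ge M-h\},\qquad A=A_0.$$
The *value* of a path from $0$ to $(x,j)$ is its number of diagonal steps plus $B(x)$. The path is *$h$-optimal* if its value is at least $M-h$, and *optimal* if $h=0$. Put
$$P=\{i\ge1:i-1\in A,\ \xi_i=0\},\qquad P_x=P\cap[1,x],$$
$$V_x=\{r:\text{some optimal path steps from }(x,r-1)\text{ to }(x,r)\}.$$

**Lemma 2.1.** *Conditionally on the weights, $\mathbb E\sum_{i\in P}f(P_{i-1})=\mu\,\mathbb Ef(P)$ for every $f\ge0$. In particular, $\mathbb E|P|=\mu$.*

*Proof.* For $i\in P$, change $\xi_i$ to $1$. This lowers $S$ by one on $[i,\infty)$, so $i-1$ becomes the last maximizer and $P$ becomes $P_{i-1}$. Conversely, if $x$ is the last maximizer then $\xi_{x+1}=1$, and changing it to $0$ puts $x+1$ in $P$. This bijection divides probabilities by $\mu$. ∎

An additional row raises $M$, by one, exactly when it has a match in a column of $P$. For a row of either kind this has probability at most $p\mu$. Hence $\mathbb EG(u,w)\le\rho u+wp/\rho$ for all $\rho\in(0,1)$. Since also $G(u,w)\le u$, optimizing gives, for any mixture of rows,
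$$\mathbb EG(u,w)\le2\sqrt{puw}. \tag{2.1}$$

**Proposition 2.2.** *If all rows are letter rows, then*
$$\mathbb EM_{j+1}-\mathbb EM_j=\sigma-p^2(1-\rho)(1-\sigma)\Psi_j,$$
*where*
$$\Psi_j=\mathbb E\sum_{x\in A}\Big(p\,|a(P_x)|\,|b(V_x)|-|a(P_x)\cap b(V_x)|\Big).$$

*Proof.* The left side is $p\,\mathbb E|a(P)|$. For $\omega=(a,b,\xi)$, let $\omega^{x,c}$ be obtained by inserting, after column $x$, a column with letter $c$ and $\xi$-value $0$. Since the columns are i.i.d.,
$$\mathbb E\sum_{i:\,\xi_i=0}f(\omega,i)=p(1-\rho)\,\mathbb E\sum_{x\ge0}\sum_{c=1}^kf(\omega^{x,c},x+1). \tag{2.2}$$
The insertion raises $M$ if and only if $c\in b(V_x)$. The new column therefore lies in $P$ if and only if $x\in A$ and $c\notin b(V_x)$. In that case $P_x$ is unchanged.

The difference $|P|-|a(P)|$ counts the $i\in P$ with $a_i\in a(P_{i-1})$. So Lemma 2.1 and (2.2) give
$$\mu-\mathbb E|a(P)|=p(1-\rho)\,\mathbb E\sum_{x\in A}|a(P_x)\setminus b(V_x)|,$$
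$$\mu\,\mathbb E|a(P)|=\mathbb E\sum_{i\in P}|a(P_{i-1})|=p(1-\rho)\,\mathbb E\sum_{x\in A}|a(P_x)|\,(k-|b(V_x)|).$$
Subtract $p$ times the second identity from the first and solve for $\mathbb E|a(P)|$. ∎

### 2.2 Recovery of the shape function

Sections 3–6 prove the assertions about $\kappa$ in Theorem 1.2, together with the following estimate.

**Proposition 2.3.** *Uniformly for $k^2\le j\le k^5$, we have $\Psi_j=(\kappa+o(1))\mu$.*

Put $g^*(\rho)=\sup_{s\ge0}\{g_k(s)-\rho s\}$.

**Lemma 2.4.** *For $n=k^5$, we have $g^*(\rho)=n^{-1}\mathbb EM_n+O(k^{-2})$.*

*Proof.* Take $j=n$ and $\eta=n^{-1/2}$. Put $U=\sup_x\mathbb ES(x)\ge0$ and $Z=\sum_x\mathbb Ee^{\eta S(x)}$. We claim that $\mathbb EM_n$ and $ng^*(\rho)$ both lie in $[U,\eta^{-1}\log Z]$.

For $\mathbb EM_n$ this is Jensen's inequality. Superadditivity gives $U\le ng^*(\rho)$. For the remaining bound, cut $qn$ rows into $q$ groups of $n$ and sum over the abscissas at which a path passes between groups. For fixed abscissas the pieces are independent, so
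$$\mathbb E\exp\Big(\eta\max_x\{G(x,qn)-\rho x\}\Big)\le\Big(\sum_x\mathbb Ee^{\eta(G(x,n)-\rho x)}\Big)^q\le Z^q.$$
Take logarithms and let $q\to\infty$.

For $x\le4n/\rho$, the bounded differences inequality gives $\mathbb Ee^{\eta S(x)}\le e^{\eta U+\eta^2(2x+n)/8}$. For larger $x$, the bound $G\le n$ gives $\mathbb Ee^{\eta S(x)}\le e^{-\eta\rho x/4}$. Thus $\log Z\le\eta U+C\ell$. Finally, $\ell/(\eta n)=k^{-2}$. ∎

*Proof of the expansion in Theorem 1.2.* Sum Proposition 2.2 over $j<k^5$. The first $k^2$ increments lie in $[0,1]$. Proposition 2.3 and Lemma 2.4 then give
$$g^*(\rho)=\sigma-(\kappa/\tau+o(1))k^{-3/2}. \tag{2.3}$$
By concavity, $g_k(s)=\inf_{\rho\ge0}\{\rho s+g^*(\rho)\}$. With $z=p+\rho(1-p)$,
$$\rho s+\sigma=g_k^{\rm B}(s)+\frac{(\sqrt{sz}-\sqrt{p/z})^2}{1-p}.$$
The last term vanishes at some $\tau=s^{-1/2}+o(1)$. It has order $1/\ell$ at every fixed $\tau\ne s^{-1/2}$. By (2.3), the convex function $\rho s+g^*(\rho)$ therefore attains its minimum at $\tau=s^{-1/2}+o(1)$. The minimum is $g_k^{\rm B}(s)-(\kappa\sqrt s+o(1))k^{-3/2}$. ∎

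## 3 Uniform control of the optimal paths

In this section $k^2\le j\le k^5$. The first $j_0$ rows are letter rows and the rest are Bernoulli rows, with $0\le j_0\le j$ arbitrary.

### 3.1 Directions of the paths

We use two published results. First, the longest increasing subsequence of a uniform permutation of length $n$ has mean $2\sqrt n+O(n^{1/6})$ [2].

Second, let $X$ be a function of independent variables that changes by at most one with each variable. Suppose $X\ge q$ can always be certified by $2q$ variables. Then Talagrand's inequality [11, Theorem 2.29] gives, for a median $\mathsf m$,
$$\mathbb P(|X-\mathsf m|\ge u)\le4e^{-u^2/(8(\mathsf m+u))}.$$

**Lemma 3.1.** *Outside a negligible event, the following hold within $[0,k^6]\times[0,j]$.*

*(a) For $x<y$, $|B(x)-B(y)-\rho(y-x)|\lesssim1+\sqrt{(y-x)/\ell}$.*

*(b) Any two intervals of length $\ell$ in one word contain $\lesssim1$ pairs of distinct positions with equal letters. Each letter occurs $\lesssim1$ times in any $k$ consecutive positions. Each square of side $\ell$ contains $\lesssim1$ matches.*

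*(c) If $z'-z=(u,w)$ and $u+w\le t\ell$ with $t\ge1$, then $|L(z,z')-2\sqrt{puw}|\lesssim\sqrt t+tk^{-1/15}$.*

*Proof.* Parts (a) and (b) follow from binomial tails and a union bound. For the counts of pairs, reveal the $O(\ell)$ letters one at a time. Each repeats an earlier one with conditional probability $O(1/\ell)$.

For (c), Talagrand's inequality and (2.1) leave only a lower bound on the mean to prove. Suppose first that $t\le k^{1/10}$. The weights are pairwise independent, so the number of matches has mean $puw$ and variance at most $puw$. The expected number of pairs of matches sharing a row or column is at most $t^3/\ell\le1$.

Discard such matches. Since the columns are exchangeable, the remaining ones form a uniform permutation, given their number. So the mean of $L$ is at least $2\sqrt{puw}-Ct^{1/3}$.

For larger $t$, use $q=\lceil tk^{-1/10}\rceil$ diagonal blocks with sides $\lfloor u/q\rfloor$ and $\lfloor w/q\rfloor$. The total loss is at most $Cqk^{1/30}+2\sqrt{pq(u+w)}\le Ctk^{-1/15}$. ∎

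**Lemma 3.2.** *On the event of Lemma 3.1, let $1\le t\le k^{5/4}$ and let $\pi$ be $\sqrt t$-optimal. Then $\pi$ ends at abscissa $(1+o(1))j/\tau^2$. Each piece of $\pi$ with width $u$, height $w$ and $u+w\le t\ell$ satisfies*
$$|w-\tau^2u|\lesssim\ell\,t^{39/40}.$$

*Proof.* Call $u+w$ the size of a piece and $u/(u+w)$ its direction. By (a), the endpoint $x$ is below $k^6$. Comparing $S(x)$ with $S(\lfloor j/\tau^2\rfloor)$ by (a) and (c) gives
$$(\sqrt x-\sqrt j/\tau)^2\lesssim k^{-1/15}(x+j).$$
So the direction of $\pi$ differs from $(1+\tau^2)^{-1}$ by $\lesssim k^{-1/30}$.

Split a piece of size $n\ge t\ell$ and direction $\theta$ into at most three consecutive pieces, with sizes $n_i$ and directions $\theta_i$. The large piece is within $\sqrt t$ of optimal between its endpoints. The function $2\sqrt{\theta(1-\theta)}$ has second derivative at most $-4$. Hence (c) gives
$$\sum_in_i(\theta_i-\theta)^2\lesssim n\,(t^{-1/2}+k^{-1/15}).$$
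Passing to a subpiece of at least a quarter of the size therefore changes the direction by $\lesssim t^{-1/40}$.

Every piece of size at least $t\ell$ is reached from $\pi$ in $O(\lambda)$ such steps. A smaller piece is the difference of two pieces with sizes between $t\ell$ and $3t\ell$. ∎

We will use two consequences of Lemmas 3.1(c) and 3.2.

- A $1$-optimal path has $\lesssim1$ diagonal steps in any $\ell$ consecutive rows or columns.
- If $t$ is at least a fixed positive power of $k$, a piece of size $t\ell$ has comparable width and height, and $O(t)$ diagonal steps.

### 3.2 The near-maximizers

The next two proofs condition on $F=G(\cdot,j)$. They use only that $F$ is nondecreasing, has values in $\{0,\dots,k^5\}$, and is independent of $B$.

**Lemma 3.3.** *Outside a negligible event, $A_5$ is covered by $\lesssim1$ intervals of length $\ell$, and $0\le|A|-|P|\lesssim1$.*

*Proof.* Let $x_1<x_2<\cdots$ be the positions of the ones in $\xi$, and let $x_0=0$. The maximum of $S$ on $[x_{q-1},x_q-1]$ is $Y_q=F(x_q-1)-q+1$. By Lemma 3.1(a), it suffices to show that $\lesssim1$ indices satisfy $Y_q\ge M-5$.

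Fix an integer $v\in[0,k^5]$ and let $\nu$ be the first index with $Y_\nu>v$. We count the indices $q<\nu$ with $Y_q\ge v-5$. Given $x_1,\dots,x_q$, let $n$ be the least positive integer with $F(x_q+n-1)\ge v+q+1$. Then
$$Y_{q+1}>v\iff x_{q+1}-x_q\ge n,\qquad Y_{q+7}\ge v-5\iff x_{q+7}-x_q\ge n.$$
Both events are empty if there is no such $n$.

The first event has conditional probability $(1-\rho)^{n-1}$. The second has conditional probability at most $(1-\rho)^{n-1}(1+2\rho n)^6$. This is at most $(3\lambda^2)^6$ times the first, plus $e^{-\lambda^2/2}$.

Sum over $q<\nu$ and use $\sum_q\mathbb P(\nu=q+1)\le1$. Given any initial segment of the $x_q$, the expected number of further counted indices is $\lesssim1$. Applying Markov's inequality $\lceil\lambda^2\rceil$ times in succession shows that the count is $\lesssim1$ outside a negligible event. A union bound over $v$ covers $v=M$. ∎

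Call a configuration *regular* if it satisfies the conclusions of Lemmas 3.1–3.3.

**Lemma 3.4.** *For $1\le t\le k^2$ and integers $0\le h\le k$,*
$$\mathbb P(\operatorname{diam}A_h\ge t\ell)\lesssim(h+1)\,t^{-1/2}.$$

*Proof.* Put $x_u^-=\min A_u$ and $x_u^+=\max A_u$ for $u\ge0$. Put $x^-_{-1}=x_0^+$ and $x^+_{-1}=x_0^-$. Let $n=\lceil t\ell\rceil$ and
$$I_u=\{i\ge1:x_0^+-n<i\le x_u^-\},\qquad J_u=\{i:x_u^+<i\le x_0^-+n\}.$$
Changing $\xi_i$ from $1$ to $0$ at some $i\le x_0^+$ raises $M$ by one. It preserves $x_0^+$ and the values of $S$ before $i$. It is therefore a bijection from the pairs $(\xi,i)$ with $\xi_i=1$, $i\in I_u$ onto those with $\xi_i=0$, $i\in I_{u+1}$. Hence, for $u\ge-1$,
$$(1-\rho)\,\mathbb E\sum_{i\in I_u}\xi_i=\rho\,\mathbb E\sum_{i\in I_{u+1}}(1-\xi_i).$$
By Lemma 3.1(a), $\mathbb E|I_u|-\mathbb E|I_{u+1}|\lesssim\ell\sqrt t$. Summing over $u$ gives
$$\mathbb E\min\{n,x_0^+-x_h^-\}\lesssim(h+1)\ell\sqrt t.$$

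Changing $\xi_i$ from $0$ to $1$ at some $i>x_0^-$ preserves $M$ and $x_0^-$. It relates $J_u$ to $J_{u+1}$ in the same way, so the same bound holds for $\mathbb E\min\{n,x_h^+-x_0^-\}$. Apply Markov's inequality. ∎

## 4 Localization of the defect

We fix the scales
$$K=k^{1/20},\qquad R=K^{1/160},\qquad Q=R^{1/200},$$
$$T=\lceil K\ell\rceil,\qquad m=\lceil R\ell\rceil,\qquad m_0=\lceil\lambda Q\ell\rceil.$$
Put $P'_x=P\cap(x-m_0,x]$ and $V'_x=V_x\cap(j-m_0,j]$.

**Lemma 4.1.** *Replacing $P_x,V_x$ by $P'_x,V'_x$ changes $\Psi_j$ by $o(\ell)$.*

*Proof.* In a regular configuration with $\operatorname{diam}A\le Q\ell$, Lemma 3.2 shows that the replacement changes nothing. It is enough to bound the contribution of $\{\operatorname{diam}A>Q\ell\}$ to each of the two nonnegative sums in $\Psi_j$.

Let $M^{-i}$ be the best value of a path with no diagonal step in column $i$. Call $i$ *essential* if $M^{-i}<M$. Suppose $x\in A$ and $c\in b(V_x)$. In $\omega^{x,c}$ the new column is essential, and the old maximizers lie in $A_1$. A regular configuration has $\lesssim1$ essential columns in $A_5+1$, since one optimal path has a diagonal step in all of them.

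By (2.2) and Lemma 3.4, the first sum therefore contributes $\lesssim\ell Q^{-1/2}$.

The second sum contributes at most $2k\,\mathbb E[Y;\operatorname{diam}A_1>Q\ell]$. Here $Y$ counts the essential columns in $A_1+1$ that share their letter with another column of $A_1+1$. In a regular configuration $Y\lesssim1$. So diameters above $k^{1.01}\ell$ contribute $\lesssim k^{0.495}$.

Now let $Q\le t\le k^{1.01}$, and let $\omega$ be regular with $t\ell\le\operatorname{diam}A_1<2t\ell$. For a column $i$ counted by $Y$, choose an optimal path $\pi$. It crosses a match $(i,r)$ and ends at some $y\in A$. By Lemma 3.2,
$$|j-r-\tau^2(y-i)|\lesssim\ell\,t^{39/40}. \tag{4.1}$$
For each letter $d$, obtain $\omega_d$ by setting $b_r=d$, and $\omega'_d$ by setting $a_i=b_r=d$. In both new configurations, $A_5$ contains $A_1(\omega)$.

We map $(\omega,i,d)$ to one of these two and count the preimages of a regular image. Given the image and $i$, Lemma 3.3 and (4.1) confine $r$ to $\lesssim1$ intervals of length $\ell t^{39/40}$.

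*Case 1: $M^{-i}(\omega_d)<M(\omega)$.* Map to $\omega'_d$. The path $\pi$ is still available there, so $i$ is essential. This leaves $\lesssim1$ choices for $i$, and $i$ determines $d$. Row $r$ has letter $d$, which leaves $\lesssim1+t^{39/40}/\ell$ choices. The old letter occurs in $A_5+1$, which leaves $\lesssim\ell$ choices.

*Case 2: $M^{-i}(\omega_d)\ge M(\omega)$.* Map to $\omega_d$. Column $i$ still shares its letter with another column of $A_5+1$. This leaves $\lesssim1$ choices for $i$, and $i$ determines the old letter. Every path attaining $M^{-i}(\omega_d)$ has a diagonal step in row $r$, because $M^{-i}(\omega)<M(\omega)$. Such a path is $1$-optimal, so there are $\lesssim t^{39/40}$ choices for $r$. The row determines $d$.

Changes of letters preserve probabilities, and there are $k$ values of $d$. Hence
$$k\,\mathbb E[Y;\,t\ell\le\operatorname{diam}A_1<2t\ell]\lesssim(\ell+t^{39/40})\,t^{-1/2}\le\ell Q^{-1/2}+k^{0.48},$$
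where Lemma 3.4 was applied to $A_5$ in the image. Sum over $O(\lambda)$ dyadic values of $t$. ∎

Put $j_0=j-T$. Let $\mathbb E^\flat$ refer to the model whose last $T$ rows are Bernoulli rows, and define
$$\varphi_x=\sum_{i\in P'_x}\sum_{r\in V'_x}\big(p-W(i,r)\big).$$
In a regular configuration of either model,
$$|A|\lesssim\ell,\qquad|\varphi_x|\lesssim Q^2\quad(x\in A). \tag{4.2}$$

**Lemma 4.2.** *We have $\Psi_j=\mathbb E^\flat\sum_{x\in A}\varphi_x+o(\ell)$.*

*Proof.* Let the two models share $a$, $\xi$ and the first $j_0$ rows. Let $y_*$ be the first maximizer of $G(\cdot,j_0)+B$, and let $J$ be the set of columns within $2K^3\ell$ of $y_*$.

In a regular configuration, the part of an optimal path from level $j_0$ onward has width $O(T)$ and $O(K)$ diagonal steps. It therefore starts where $G(\cdot,j_0)+B$ is within $O(K)$ of its maximum. By Lemma 3.4, outside an event of probability $\lesssim K^{-1/2}$, all these parts and all the sets $P'_x$, $x\in A$, lie in the columns $J$.

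Condition on the shared data. By Lemma 3.1(b), $\lesssim K^6$ columns of $J$ have a letter that is repeated in $J$. Compare a new row on $J$ with the law that gives mass $p$ to each single match and the remaining mass to no match. For a row of either kind, the total variation distance is
$$\lesssim pK^6+(p|J|)^2\lesssim K^6/k.$$
So we can couple the last $T$ rows to agree on $J$, except with probability $\lesssim K^7/\ell$. With an error of the same order, no two of these matches share a row or a column.

On these events, an optimal path in either model is available in the other. The optimal paths thus coincide, and so do $A$, $P$ and $V_x$. Moreover,
$$|a(P'_x)\cap b(V'_x)|=\sum_{i\in P'_x}\sum_{r\in V'_x}W(i,r).$$
By Lemma 3.1(b), $p|a(P'_x)||b(V'_x)|$ differs from $p|P'_x||V'_x|$ by $\lesssim Q^3/\ell$. Now apply Lemma 4.1. On the exceptional events use (4.2), which also bounds the truncated summands of $\Psi_j$. ∎

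## 5 The local limit at a maximizer

Throughout this section the last $T$ rows are Bernoulli rows.

### 5.1 Statement

Call a pair $(\alpha,\beta)$ of $0$–$1$ sequences of equal length a *ballot pair* if all partial sums of $\alpha-\beta$ are nonnegative. Call it *closed* if, in addition, the full sum is zero and the last entry of $\beta$ is zero.

Take a stationary field on $[0,i]\times[0,r]$. Read its top increments and its right increments starting from the corner $(i,r)$. Pair these, as first members, with independent Bernoulli($\rho$) and Bernoulli($\sigma$) sequences respectively. Let $\mathcal D_{i,r}$ be the event that both pairs are closed, and put
$$\kappa_k=\sum_{i,r=1}^{m_0}\mathbb E\big[(p-W(1,1))\mathbf 1_{\mathcal D_{i,r}}\big]. \tag{5.1}$$

**Proposition 5.1.** *We have $\mathbb E^\flat\sum_{x\in A}\varphi_x=\mu\kappa_k+o(\ell)$.*

The proof resamples $G$ near $(x,j)$ by means of (1.2). We must show that the change dies out before it reaches level $j_0$. The obstruction is a pair of disjoint, nearly optimal paths, which we exclude first.

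For vertices $z$ between levels $j_0$ and $j$, put
$$H(z)=\max_y\{L(z,(y,j))+B(y)\}.$$
After a half turn of the plane, $H$ is a stationary field by Lemma 1.1. We speak of its creations, annihilations and dual weights in that orientation.

### 5.2 Disjoint paths

**Lemma 5.2.** *Fix $c\in(0,1]$ and put $j_1=j-\lfloor cT\rfloor$. The probability that two $3R^3$-optimal paths have the same endpoint and no common diagonal step above level $j_1$ is $\lesssim1/R$.*

*Proof.* Write $H_1=H(\cdot,j_1)$. Let $L^*(x',x)$ be the passage time from $(x',j_1)$ to $(x,j)$ for the dual weights of $H$. By Lemma 1.1, these weights are i.i.d., and they, $H_1-H_1(0)$ and $G(\cdot,j_1)$ are independent. Since $H$ drops across each dual match,
$$H(x,j)\le H_1(x')-L^*(x',x). \tag{5.2}$$

*Step 1: a dual path between the two paths.* Suppose the paths leave level $j_1$ at $y_1\le y_2$ and end at $(x,j)$. By Lemma 3.2, both $x-y_1$ and $x-y_2$ are comparable to $T$.

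Outside a negligible event, each rectangle in the last $T$ rows with sides $O(T)$ contains $\lesssim1$ matches that are not creations of $H$. To see this, reveal its cells from the upper right. Such a match needs a nonzero increment of $H$ on its top or right edge. There are $\lesssim K^2\ell$ such edges, and each weight is independent of what was revealed before it.

Say that a creation has level $n$ if $H$ drops from $n$ to $n-1$ across it. By near-optimality, the two paths both cross creations at a set of at least
$$H_1(y_2)-H(x,j)-7R^3$$
levels. At such a level $n$, the lower left corners of the two cells are distinct maximal elements of $\{H\ge n\}$. Let $u_n$ be their coordinatewise minimum and $v_n$ their coordinatewise maximum.

Go through these levels in increasing order, starting with $z=(x,j)$. Suppose $H(z)<n$ and $z\ge u_n+(1,1)$. Then $H(z\wedge v_n)<n$, because $z\wedge v_n$ either equals $z$ or properly dominates one of the two maximal elements.

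Choose a minimal element $d\le z\wedge v_n$ of $\{H<n\}$. It lies below neither maximal element, so $d\ge u_n+(1,1)$. Thus $d$ is the upper right corner of an annihilation of $H$. Continue with $z=d-(1,1)$, which satisfies the two conditions at the next level.

These annihilations lie on one dual path. Hence
$$L^*(y_1,x)\ge H_1(y_2)-H(x,j)-7R^3. \tag{5.3}$$

*Step 2: removing the bias of the starting point.* Let $x_0$ be the first maximizer of $G(\cdot,j_1)+H_1$, and put $D=\lceil R^8\ell\rceil$. By Lemma 3.4, $y_1$ and $y_2$ are within $D$ of $x_0$, except with probability $\lesssim1/R$. Also $x_0\ge T$ by Lemma 3.2.

Now (5.2), (5.3) and Lemma 3.1(a) imply the following event $\mathcal E(x_0)$: for some $x\ge x_0+K^{4/5}\ell$,
$$H_1(x')-H_1(x_0)\ge L^*(x',x)-L^*(x_0-D,x)-R^9\quad\text{whenever }|x'-x_0|\le2K^{3/4}\ell.$$
For a deterministic $y\ge T$, the event $\mathcal E(y)$ is increasing in the function $H_1-H_1(y)$, while $\{x_0=y\}$ is decreasing in it. So the two events are oppositely monotone in each independent increment of $H_1$.

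By Harris's inequality [9], oppositely monotone events under a product measure are negatively correlated. The first event does not involve $G$, and the second does not involve $L^*$. Therefore
$$\mathbb P(x_0=y,\ \mathcal E(y))\le\mathbb P(x_0=y)\,\mathbb P(\mathcal E(y)).$$
The last factor does not depend on $y$. It remains to show that it is $\lesssim1/R$.

*Step 3: a deterministic starting point.* Put $f_x(x')=H_1(x')-L^*(x',x)$. Exchanging two paths at a crossing shows that $f_x(x'')-f_x(x')$ is nonincreasing in $x$, for $x'<x''\le x$.

Fix an interval $I\subset[T,2T]$ of length $\lfloor K^{3/4}\ell\rfloor$. Let $f=f_{\bar x}$, where $\bar x=\max I+\lfloor(j-j_1)/\tau^2\rfloor$. Apply Lemma 3.1(a),(c) to $H_1$ and $L^*$. The linear terms cancel by the choice of $\bar x$. So $f$ has oscillation $\lesssim\sqrt K$ on $I$, outside a negligible event.

If $y\in I$ and $\mathcal E(y+D)$ occurs, then $f_x\ge f_x(y)-2R^9$ on $I$ for some $x$. By the monotonicity above, $f\ge f(y)-2R^9$ on all of $I$ to the right of $y$, or on all of $I$ to the left of $y$. We treat the first alternative; the second is symmetric.

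Cut $I$ into about $K^{5/8}$ blocks of length about $K^{1/8}\ell$. Let $\phi_q$ be the minimum of $f$ on block $q$, and let $\psi_q=\min_{q'\ge q}\phi_{q'}$. If block $q$ contains such a $y$ and is not among the last two, then
$$\psi_q<\psi_{q+2}\qquad\text{or}\qquad0\le\phi_q-\psi_{q+2}\le2R^9.$$
The first possibility occurs for $\lesssim\sqrt K$ blocks. For the second, condition on everything except the increments of $H_1$ in block $q+1$. The difference $\phi_q-\psi_{q+2}$ is then a constant plus a binomial variable whose atoms are $O(K^{-1/16})$.

Averaging over $y\in I$ gives $\mathbb P(\mathcal E(y))\lesssim K^{-1/8}+R^9K^{-1/16}\lesssim1/R$. ∎

### 5.3 Resampling near the corner

Fix $x\ge T$. The *cut* runs from $(0,j)$ to $(x,j)$, down to $(x,j_0)$, and then to the right. Every path to level $j$ meets it. So $M$ is the maximum of $G+H$ on the cut.

By Lemma 1.1, the increments of $H$ along the cut are independent Bernoulli variables. They are independent of the first $j_0$ rows and of the weights in $\mathcal R_x=[0,x]\times[j_0,j]$.

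The two *arms* are the $m$ edges of the cut on either side of $(x,j)$. Read each arm starting from the corner, and let $\alpha$ record the decreases of $G$ and $\beta$ the increases of $H$. We divide the data as follows.

- The *inner data* are these two pairs $(\alpha,\beta)$ and the dual weights of $G$ in the $m\times m$ square at the corner. They are *sparse* if this square has at most $R^3$ dual matches.
- The *outer data* are the totals of the four sequences, the first $j_0$ rows, the other increments of $G$ and $H$ on the cut, and the other dual weights of $G$ in $\mathcal R_x$.

Inner and outer data are *consistent* if (1.2) returns $G(\cdot,j_0)$ on the bottom of $\mathcal R_x$ and $0$ on its left side. The exponent $\Delta$ in (1.3) is determined by the outer data. We therefore have the following exact description.

> (∗) Given the outer data, the inner data consist of four independent uniform sequences with the given totals and independent Bernoulli($p$) dual weights, conditioned on consistency.

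The event $x\in A$ says that both pairs are ballot pairs, and that $G+H$ beyond the arms does not exceed its value at the corner. The latter condition involves only the outer data.

Call the outer data *stable* if, for a suitable constant $C$:

1. the two totals on the horizontal arm are within $\lambda^CR^{39/40}$ of $\rho m$, and the two on the vertical arm are within the same distance of $\sigma m$;
2. all sparse inner data with these totals are consistent.

**Lemma 5.3.** *Except with probability $\lesssim1/R$, every $x\in A$ has sparse inner data and stable outer data.*

*Proof.* We discard negligible events throughout. Let $x\in A$. For $n\in\{m,T\}$, an optimal path to $(x,j)$ has a vertex below and to the left of $(x-n,j-n)$, at distance $O(n)$ from the corner. Hence
$$G(x,j)-G(x-n,j-n)=O(n/\ell). \tag{5.4}$$
In the $m\times m$ square, annihilations outnumber creations by at most $O(R)$. Creations and fresh dual matches number $\lesssim R^2$. So the inner data are sparse.

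The totals of $H$ satisfy condition 1 by binomial tails. The ballot property gives the lower bounds for the totals of $G$. For the upper bounds, choose $z$ on the optimal path with $(x,j)-z=(u,w)$ and $u+w=R^{3/2}\ell+O(1)$. By Lemmas 3.1(c) and 3.2,
$$G(x,j)-G(x-m,j)\le L(z,(x,j))-L(z,(x-m,j))\le\rho m+\lambda^CR^{39/40}.$$
The vertical arm is treated in the same way.

Suppose now that condition 2 fails. We construct the two paths of Lemma 5.2.

By (1.2), $G(y)$ is a minimum over dual paths from $y$ to the top or right side of $\mathcal R_x$. The cost of a dual path is the value of $G$ at its end minus its number of diagonal steps. A change of sparse inner data affects only paths that meet the $m\times m$ square, and it alters their costs by at most $2R^3$.

Some such change alters $G$ on the bottom or left side. So, for the actual data, a dual path from that side meets the square and has cost within $2R^3$ of the minimum. Let $y$ be its first vertex in $[x-T,x]\times[j_0,j]$.

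By (5.4), this larger square has $O(KT)$ nonempty cells. So it has $\lesssim1$ dual matches that are not annihilations. The excess cost is additive and nonnegative along a dual path. It follows that the path crosses annihilations at a set $\mathcal L\subset(G(y),G(x,j)]$ of levels with
$$|\mathcal L|\ge G(x,j)-G(y)-3R^3. \tag{5.5}$$
Either $y\le(x-T,j)$ or $y\le(x,j_0)$. At both of these vertices $H$ exceeds $H(x,j)$ by at least a constant times $K$. Since the corner maximizes $G+H$, we get $|\mathcal L|\ge c_1K$ for a constant $c_1>0$.

Let $d_n$ be the lower left corner of the annihilation at level $n\in\mathcal L$. Thus $G(d_n)=n-1$ and $G(d_n+e_1)=G(d_n+e_2)=n$. Go through $\mathcal L$ in decreasing order, starting with $z=(x,j)$.

Suppose $G(z)\ge n$ and $z$ has larger ordinate than $d_n$. If $z$ has larger abscissa than $d_n$, move it left to that abscissa. This preserves $G(z)\ge n$. Choose a minimal element $u_n\le z$ of $\{G\ge n\}$. It is the upper right corner of a creation. Its abscissa is at most that of $d_n$, so its ordinate is larger. Continue with $z=u_n-(1,1)$.

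Exchanging the coordinates gives a second chain of creations, which lie strictly to the right of the $d_n$. The two chains are disjoint. Complete each one by a longest path from the origin, and join it to $(x,j)$.

By (5.5), both resulting paths are $3R^3$-optimal. Their last $|\mathcal L|$ diagonal steps are disjoint. For small fixed $c$, Lemma 3.2 shows that these include all their diagonal steps above level $j-\lfloor cT\rfloor$. Lemma 5.2 finishes the proof. ∎

*Proof of Proposition 5.1.* Condition on the field in $\mathcal R_x$ and the data on the cut. This replaces $W$ in $\varphi_x$ by $1$ on creations, $0$ on empty cells, and $p$ elsewhere. On $\{x\in A\}$, the resulting quantity is a function of the inner data, and it still satisfies (4.2).

Column $x-i+1$ lies in $P$ exactly when the first $i$ entries of the horizontal pair are closed. The same holds for row $j-r+1$, the set $V_x$ and the vertical pair.

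Condition on $x\in A$, on sparseness, and on stable outer data. By (∗), the two pairs are independent uniform ballot pairs with the given totals. The dual weights are independent of them. They are i.i.d. apart from the conditioning on sparseness, which removes a negligible event.

By the reflection principle, the number of ballot pairs of length $m$ with totals $n_1\ge n_2$ is
$$Z(m,n_1,n_2)=\binom m{n_1}\binom m{n_2}-\binom m{n_1+1}\binom m{n_2-1}=\binom m{n_1}\binom m{n_2}\frac{(m+1)(n_1-n_2+1)}{(n_1+1)(m-n_2+1)}.$$
Consider a given closed initial pair of length $i\le m_0$ on the horizontal arm, with $n$ ones in each sequence. If $n\le\lambda^3Q$, condition 1 shows that its probability is
$$\frac{Z(m-i,n_1-n,n_2-n)}{Z(m,n_1,n_2)}=\rho^{2n}(1-\rho)^{2(i-n)}\big(1+O(\lambda^CQR^{-1/40})\big).$$
Larger $n$ are negligible under both this law and the Bernoulli law, by hypergeometric and binomial tails. The vertical arm satisfies the same estimate with $\sigma$.

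For Bernoulli arms and Bernoulli dual weights, (1.2) produces the stationary field, by Lemma 1.1. Under that law, the terms of $\varphi_x$ have total absolute expectation at most $2pm_0^2$. The conditional expectation of $\varphi_x$ is therefore
$$\kappa_k+O(\lambda^CQ^3R^{-1/40})=\kappa_k+O(\lambda^CQ^{-2}).$$

Now sum over $x$. By Lemma 5.3 and (4.2), the excluded data contribute $\lesssim\ell Q^2/R$. By Lemmas 2.1 and 3.3, $\mathbb E^\flat|A|=\mu+O(\lambda^C)$. ∎

## 6 Identification and positivity of the constant

**Proposition 6.1.** *The integral (1.4) converges absolutely, $\kappa_k\to\kappa$, and $3/40\le\kappa\le1$.*

*Proof.* In the setting of (5.1), let $G^0$ and $G^1$ be the fields obtained by setting $W(1,1)$ to $0$ and to $1$. Let $\mathcal D^0_{i,r}$ and $\mathcal D^1_{i,r}$ be the corresponding events. Then
$$\kappa_k=p(1-p)\sum_{i,r\le m_0}\big[\mathbb P(\mathcal D^0_{i,r}\setminus\mathcal D^1_{i,r})-\mathbb P(\mathcal D^1_{i,r}\setminus\mathcal D^0_{i,r})\big]. \tag{6.1}$$
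Let $\rho i\to x$ and $\sigma r\to y$. Since $p/(\rho\sigma)\to1$, the rescaled Bernoulli variables converge to the Poisson processes of Section 1.3. The events depend only on the relative order of finitely many points. So the two probabilities converge to $\mathbb P(\mathcal B_{x,y}\setminus\mathcal B^+_{x,y})$ and $\mathbb P(\mathcal B^+_{x,y}\setminus\mathcal B_{x,y})$.

*Step 1: a bound for the negative part.* We have $G^0\le G^1\le G^0+1$, and the two fields agree on the axes. If they agree at $(i,r)$, then $\mathcal D^1_{i,r}$ implies $\mathcal D^0_{i,r}$. So on $\mathcal D^1_{i,r}\setminus\mathcal D^0_{i,r}$ they differ there, and $G^0$ has two properties.

- On each side, $1$ plus the partial sums of $\alpha-\beta$ stays nonnegative and ends at $0$.
- The event $Z_{i,r}=\{G(i,r)-G(0,0)=L((1,0),(i,r))\}$ occurs.

In the stationary field, let $q_i$ be the conditional probability of the first property on the top side, given the top increments. Define $q'_r$ in the same way for the right side. Then
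$$(1-p)\,\mathbb P(\mathcal D^1_{i,r}\setminus\mathcal D^0_{i,r})\le\mathbb E[q_i\,q'_r\,\mathbf 1_{Z_{i,r}}]. \tag{6.2}$$

We claim that every function $f\ge0$ of the right increments satisfies
$$\sum_{i\ge1}\mathbb E[f\,\mathbf 1_{Z_{i,r}}]\le\mu\,\mathbb Ef. \tag{6.3}$$
Embed all the rectangles in the strip $(-\infty,0]\times[0,r]$ of Lemma 1.1, with a common right side. On $Z_{i,r}$, the bottom increment between $-i$ and $-i+1$ is zero, and both points maximize
$$y\mapsto G(y,0)+L((y,0),(0,r)).$$
Change this increment to one by raising the bottom side from $-i+1$ onward. Then $-i+1$ is the first maximizer, so $i$ is determined by the new configuration.

A path from further left to a vertex of the right side meets an optimal path from $(-i+1,0)$ to $(0,r)$. So every vertex of the right side had an optimal path starting at or after $-i+1$. The whole right side therefore rises by one, and $f$ is unchanged. The change divides probabilities by $\mu$, which proves (6.3).

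Apply the Cauchy–Schwarz inequality to (6.2), and then use (6.3) and its transpose. For any sets $I,J$ of positive integers,
$$p(1-p)\sum_{i\in I,\,r\in J}\mathbb P(\mathcal D^1_{i,r}\setminus\mathcal D^0_{i,r})\le(1+o(1))\Big(\rho\sum_{i\in I}\mathbb Eq_i^2\Big)^{1/2}\Big(\sigma\sum_{r\in J}\mathbb Eq_r'^2\Big)^{1/2}. \tag{6.4}$$

*Step 2: tails.* The walk with steps $\alpha-\beta$ on the top side is lazy and symmetric. Starting from $1$, it first hits $-1$ at time $i+1$ with probability $\rho(1-\rho)\mathbb Eq_i$. After multiplication by $\rho$, this hitting time converges in law to an almost surely finite variable.

Since $q_i^2\le q_i$, the sums $\rho\sum_i\mathbb Eq_i^2$ are bounded and have uniformly small tails on the scale $1/\rho$. The same holds on the right side.

The two sides are independent. The same argument with walks started from $0$ shows that $p\sum_{i,r}\mathbb P(\mathcal D_{i,r})\le1+o(1)$, again with uniformly small tails. This sum dominates the positive part of (6.1).

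Together with (6.4), this lets us pass to the limit in (6.1). We obtain absolute convergence, $\kappa_k\to\kappa$ and $\kappa\le1$.

*Step 3: the lower bound.* Suppose there are no Poisson points in $[0,x]\times[0,y]$, axes included, and $N(x)=N'(y)=0$. Then $\Lambda$ is balanced at $(x,y)$ and $\Lambda^+$ is not. By Jensen's inequality,
$$\iint\mathbb P(\mathcal B_{x,y}\setminus\mathcal B^+_{x,y})\,dx\,dy\ge\iint e^{-2x-2y-xy}\,dx\,dy=\int_0^\infty\frac{e^{-2x}}{2+x}\,dx\ge\frac15.$$

For the negative part, write $\mathbb Eq_i^2$ using two independent copies of $\beta$. Both sums on the right of (6.4) then converge to the expected time spent at $(0,0)$ by the following walk. It starts at $(1,1)$, takes each of the steps $(1,1)$, $(-1,0)$ and $(0,-1)$ at rate one, and is killed on leaving $\mathbb Z_+^2$.

By Kreweras's formula [13], the number of walks with these steps from $(0,0)$ to itself in $\mathbb Z_+^2$ of length $3n$ is
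$$c_n=\frac{4^n}{(n+1)(2n+1)}\binom{3n}{n}.$$
Their first step is to $(1,1)$, and each visit to the origin lasts $1/3$ on average. So the expected time is $\sum_{n\ge1}c_n27^{-n}$.

The ternary tree series $t(z)=\sum_n\binom{3n}nz^n/(2n+1)$ satisfies $z=(t-1)/t^3$ and $t(4/27)=3/2$. Integration by parts gives
$$\sum_{n\ge0}c_n27^{-n}=\frac{27}4\int_0^{4/27}t(z)\,dz=\frac{27}4\Big(\frac29-\int_1^{3/2}\frac{t-1}{t^3}\,dt\Big)=\frac98.$$
The negative part is therefore at most $1/8$, and $\kappa\ge\frac15-\frac18=\frac3{40}$. ∎

Lemma 4.2 and Propositions 5.1 and 6.1 prove Proposition 2.3. This completes the proof of Theorem 1.2, and Corollary 1.3 is the case $s=1$.
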